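# Classical solutions of the linearized Euler equations when inflow and outflow meet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gie, Kelliher and Mazzucato solved the linearized 3D vorticity equation in $C^{N,\alpha}$ when each boundary component is strictly inflow, strictly outflow, or impermeable. We allow the normal velocity to vanish and change sign on a component. We identify exactly the flows for which classical solvability can be decided locally on the boundary. For these flows we give necessary and sufficient conditions for a $C^{N,\alpha}$ solution, with an estimate that needs no lower bound on the inflow speed. We also determine when the solution remains a curl, for merely continuous boundary data. As an application, the nonlinear Euler equations with sign-changing normal velocity, convex tangency and prescribed tangential inflow vorticity have a unique local solution in $C^{1,\alpha}$ for $\alpha\le 1/2$. The exponent $1/2$ is optimal.

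## 1. The problem and previous results

Let $\Omega\subset\mathbb R^3$ be a bounded domain with $C^2$ boundary $\Gamma$ and outer normal $n$. Put $Q=(0,T)\times\Omega$ and $\Sigma=[0,T]\times\Gamma$. On $\Gamma$ write $v^n=v\cdot n$ and $v^{\rm tan}=v-v^nn$. For a divergence-free field $u$ with $u,\nabla u\in C(\bar Q)$, set
$$U=u^n,\qquad B=\overline{\{U<0\}}\subset\Sigma,\qquad \mathcal G=B\cap\{U=0\}.$$
We call $B$ the inflow set and $\mathcal G$ the grazing set. The problem is
$$LY:=\partial_tY+u\cdot\nabla Y-Y\cdot\nabla u=g\ \text{ in }Q,\qquad Y=H\ \text{ on }B,\qquad Y(0)=Y_0. \tag{1}$$
A *solution* is a field $Y\in C(\bar Q)$ that takes the data pointwise and satisfies the equation in distributions. A field *is a curl* if it lies in $\operatorname{curl}H^1(\Omega)^3$. Equivalently, it is divergence free and has zero flux through each component of $\Gamma$ [2, Theorem 2.3].

For an integer $N\ge0$ and $0<\alpha<1$ we use the same interior hypotheses as [2]:

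**(A$_N$)** $u,\nabla u\in C^{N,\alpha}(\bar Q)$ and $Y_0\in C^{N,\alpha}(\bar\Omega)$. Also $g\in C^\alpha(\bar Q)$ if $N=0$, and $g,\nabla g\in C^{N-1,\alpha}(\bar Q)$ if $N\ge1$.

The best previous result on classical solutions of (1) known to me is due to Gie, Kelliher and Mazzucato [2]. It extends the case $N=0$ of Antontsev, Kazhikhov and Monakhov [1]. It assumes (A$_N$), $\Gamma\in C^{\max(N+2,3),\alpha}$, $U\in C^{N+1,\alpha}(\Sigma)$, and:

**(S)** On each component of $\Gamma$, one of $U<0$, $U>0$, $U\equiv0$ holds everywhere and for all time.

It makes two assertions.

* Suppose $H\in C^{N,\alpha}(B)$ and, for $j\le N$, $\partial_t^jH(0)$ equals the value of $\partial_t^jY(0)$ computed from $Y_0$ and the equation. (This is called $\mathrm{cond}_N$.) Then (1) has a solution in $C^{N,\alpha}(\bar Q)$.
* Suppose also that $Y_0$ and each $g(t)$ are curls, that $H\in C^{\max(N,1),\alpha}(B)$, and that on the inflow boundary
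$$\partial_tH^n+\operatorname{div}_\Gamma\big(H^nu^{\rm tan}-UH^{\rm tan}\big)=g^n. \tag{2}$$
Then each $Y(t)$ is a curl.

Hypothesis (S) excludes every flow through a domain with connected boundary, such as a ball. The authors of [2] remark that not restricting inflow and outflow to whole components "would seem to make classical solutions impossible to obtain". They also note that their proof of the second assertion would be "difficult, if not impossible" to complete for $H\in C^\alpha$ [2, Remark 7.3].

Their nonlinear sequel [3] keeps (S). With vorticity boundary conditions it obtains uniqueness when the vorticity is $C^{1,\alpha}$. Guo and Wang [4] treat perturbations of shear flows in pipes, with inflow speed bounded below. For analytic data the normal velocity alone determines a local Euler flow [5], but this fails in Gevrey classes [6].

For transport equations with grazing there is a general theory of weak solutions [7, 8]. The regularity results I know give sufficient conditions. Nishitani and Takayama [9] treat symmetric systems with suitably vanishing data. Piasecki [10] obtains $W^{s,p}$ regularity, $s<1/r$, for steady planar transport along straight lines with boundary contact of order $r$. The square-root singularity at a convex tangency is familiar in kinetic theory [11].

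## 2. New results

Write $X=\partial_t+u\cdot\nabla$ and, on $\Sigma$,
$$X_\Gamma=\partial_t+u^{\rm tan}\cdot\nabla_\Gamma=X-U\partial_n.$$
A *surface path* is a curve in $\Gamma$ with $\dot\sigma=u^{\rm tan}(s,\sigma)$. We identify paths with their graphs and abbreviate $f(s,\sigma(s))$ to $f(\sigma)$. We replace (S) by an invariance condition:

**(I)** A surface path that is in $B$ at some time is in $B$ at all earlier times.

Condition (I) follows from (S). It holds for uniform flow through a ball (Corollary 4). It also holds for an inlet $B=[0,T]\times\bar D$, with $D\subset\Gamma$ a smooth subdomain, whenever $u^{\rm tan}$ nowhere points strictly into $D$ along $\partial D$. Such an inlet may adjoin a wall or an outlet, and $U$ may vanish to infinite order at its edge.

Multi-indices always refer to space derivatives. For a family of vectors $J=(J_\kappa)$ put
$$\Phi_\beta(J)=\partial^\beta g+\sum_{\kappa\le\beta}\binom\beta\kappa J_\kappa\cdot\nabla\partial^{\beta-\kappa}u-\sum_{\kappa<\beta}\binom\beta\kappa\sum_j(\partial^{\beta-\kappa}u^j)J_{\kappa+e_j}.$$
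This involves only $J_\kappa$ with $|\kappa|\le|\beta|$. By Leibniz' rule,
$$\partial^\beta(LY-g)=X\partial^\beta Y-\Phi_\beta\big((\partial^\kappa Y)_\kappa\big). \tag{3}$$

There are three conditions on the data.

**(C1)** There is $\tilde Y\in C^{N,\alpha}(\bar Q)$ such that, on $B$, $\tilde Y=H$ and $\partial^\beta(L\tilde Y-g)=0$ for $|\beta|<N$.

Put $H_\beta=\partial^\beta\tilde Y|_B$ and $\mathbf H=(H_\beta)_{|\beta|\le N}$. These do not depend on $\tilde Y$. Indeed, on the dense subset $\{U<0\}$ of $B$, (3) determines them from $H_0=H$ by
$$H_{\beta+e_j}=e_j\cdot\nabla_\Gamma H_\beta+n_j\,\frac{\Phi_\beta(\mathbf H)-X_\Gamma H_\beta}{U}. \tag{4}$$
Thus (C1) says that this explicit boundary jet is the jet of a $C^{N,\alpha}$ function. For $N=0$ it says that $H\in C^\alpha(B)$.

**(C2)** $H_\beta=\partial^\beta Y_0$ on $B\cap\{t=0\}$ for $|\beta|\le N$.

**(C3)** There is $M<\infty$ such that, for $|\beta|=N$ and every surface path lying in $B$ during $[a,b]$,
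$$\Big|\big[H_\beta(\sigma)\big]_a^b-\int_a^b\Phi_\beta(\mathbf H)(\sigma)\,ds\Big|\le M\Big(\int_a^b|U(\sigma)|\,ds\Big)^\alpha.$$

Condition (C3) asks that the failure of the equation along surface paths be Hölder continuous with respect to the amount of fluid that has entered.

**Theorem 1 (regularity).** *Assume* (A$_N$) *and* (I). *Problem* (1) *has a solution in $C^{N,\alpha}(\bar Q)$ if and only if* (C1)–(C3) *hold. The solution is unique in $C(\bar Q)$. With $M$ the least constant in* (C3) *and $\|g\|$ the norm of $g$ in* (A$_N$),
$$\|Y\|_{C^{N,\alpha}(\bar Q)}+\|g\|\ \asymp\ \|Y_0\|_{C^{N,\alpha}}+\|\mathbf H\|_{C^\alpha(B)}+M+\|g\|.$$
*The constants depend only on $\Omega,T,N,\alpha$ and the $C^{N,\alpha}$ norms of $u$ and $\nabla u$.*

**Theorem 2 (optimality of (I)).** *Let $u$ be as in* (A$_N$) *and suppose* (I) *fails. Take $Y_0=0$ and $g=0$. There is an $H$ satisfying* (C1)–(C3) *for which* (1) *has no continuous solution. Moreover, $H$ vanishes near $t=0$, and near each point of $B$ it is the trace of a $C^{N,\alpha}$ solution of $LY=0$.*

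So no local criterion for solvability exists when (I) fails.

Let $B^\circ$ be the interior of $B$ relative to $\Sigma$.

**Theorem 3 (range of the curl).** *Assume* (I). *Let $Y$ solve* (1), *where $g\in C(\bar Q)$, and $Y_0$ and each $g(t)$ are curls. Then $Y(t)$ is a curl for every $t$ if and only if* (2) *holds weakly, against $C^1_c$ test functions, in $B^\circ\cap\{0<t<T\}$.*

Theorems 1 and 3 contain both assertions of [2]; see §6. Theorem 3 removes the extra derivative on $H$, which is an improvement even under (S).

**Corollary 4 (convex tangency).** *Suppose $U\in C^1(\Sigma)$ and $X_\Gamma U>0$ on $\mathcal G$. Then* (I) *holds, and the following are true.*

(a) *Under* (A$_0$) *with $\alpha\le1/2$, every $H\in C^{0,2\alpha}(B)$ that agrees with $Y_0$ at $t=0$ gives a solution in $C^\alpha(\bar Q)$.*

(b) *Let $\Gamma,u,g,Y_0,H$ be smooth, with $\nabla_\Gamma U\neq0$ on $\mathcal G$. Consider the conditions*
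$$(\mathrm G_k):\qquad X_\Gamma H_\beta=\Phi_\beta(\mathbf H)\ \text{ on }\mathcal G\ \text{ for }|\beta|=k.$$
*If $(\mathrm G_0),\dots,(\mathrm G_{k-1})$ hold, the $H_\beta$ with $|\beta|\le k$ are smooth on $B$, so $(\mathrm G_k)$ makes sense. There is a solution in $C^{N,\alpha}(\bar Q)$ if and only if $(\mathrm G_k)$ holds for all $0\le k<N+\alpha-\frac12$ and* (C2) *holds.*

For $u=e_1$ in the unit ball, $U=x_1$ and $X_\Gamma U=1$ on $\mathcal G$, so the corollary applies.

Finally, consider the nonlinear problem in Kazhikhov's formulation [12]:
$$\begin{gathered}\partial_tu+u\cdot\nabla u+\nabla p=0,\qquad\operatorname{div}u=0,\qquad u(0)=u_0,\\ u^n=U\ \text{ on }\Sigma,\qquad(\operatorname{curl}u)^{\rm tan}=h\ \text{ on }\{U<0\}.\end{gathered} \tag{5}$$

**Theorem 5 (Euler equations).** *Let $\Gamma$ be smooth. Let $U$ and the tangent field $h$ be smooth on $[0,1]\times\Gamma$, with $\int_\Gamma U(t)=0$. Let $0<\alpha\le1/2$, and let $u_0\in C^{1,\alpha}(\bar\Omega)$ be divergence free with $u_0^n=U(0)$. Assume*
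$$(\operatorname{curl}u_0)^{\rm tan}=h\ \text{ on }B\cap\{t=0\},\qquad \partial_tU+u_0\cdot\nabla_\Gamma U>0\ \text{ on }\mathcal G\cap\{t=0\}.$$
*Then for some $T>0$, problem* (5) *has a solution $u\in C^1(\bar Q)\cap L^\infty(0,T;C^{1,\alpha}(\bar\Omega))$. It is unique in $C^1(\bar Q)$.*

*In the unit ball there are smooth data satisfying these hypotheses whose solution belongs to $L^\infty(0,T';C^{1,\alpha'})$ for no $\alpha'>1/2$ and no $T'>0$.*

The main tool is a Lipschitz estimate for characteristics that slide along $B$ (Lemma 8). It replaces differentiation of the entry time, which fails at grazing points. The sliding paths are analogous to Skorokhod's reflected paths [13].

## 3. Paths

This section uses only $u,\nabla u\in C(\bar Q)$ and $\operatorname{div}u=0$. Fix $\Lambda\ge1+\sup_t\|u(t)\|_{C^1}$. Extend $u(t,\cdot)$ to $\mathbb R^3$ by Stein's extension operator, which also preserves the classes in (A$_N$). A *trajectory* is a solution of $\dot\gamma=u(s,\gamma)$.

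For continuous $J$ and $f$, the equation $XJ=f$ holds in $\mathcal D'(Q)$ if and only if $\frac d{ds}J(\gamma)=f(\gamma)$ along all trajectories in $Q$. This is because local flow coordinates are $C^1$, preserve volume, and turn $X$ into $\partial_s$.

Choose $\rho\in C^2(\mathbb R^3)$ with bounded derivatives, negative in $\Omega$, positive outside $\bar\Omega$, and equal to the signed distance near $\Gamma$. The function $u\cdot\nabla\rho$ is Lipschitz in $x$ and equals $U$ on $\Gamma$. Hence any trajectory $\gamma$ and any surface path $\sigma$ satisfy
$$|\dot\gamma-\dot\sigma|\le C\Lambda|\gamma-\sigma|+|U(\sigma)|,\qquad \Big|\frac d{ds}\rho(\gamma)-U(\sigma)\Big|\le C\Lambda|\gamma-\sigma|, \tag{6}$$
with $C=C(\Omega)$.

**Lemma 6.** *Suppose $\gamma(t_0)=\sigma(t_0)$, and $U(\sigma)$ does not change sign in a one-sided neighbourhood of $t_0$. Put $m(s)=\int_{t_0}^sU(\sigma)$. For $s$ close to $t_0$ on that side, $\rho(\gamma(s))$ and $m(s)$ have the same sign or both vanish.*

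*Proof.* The quantity $|m(s)|$ is nondecreasing as $s$ moves away from $t_0$. So (6) and Gronwall's lemma give $|\gamma(s)-\sigma(s)|\le2|m(s)|$ near $t_0$. The second inequality in (6) then gives $|\rho(\gamma(s))-m(s)|\le2C\Lambda|s-t_0|\,|m(s)|$. ∎

For $(t,x)\in\bar Q$, let $\gamma$ be the trajectory with $\gamma(t)=x$. The *entry time* $\tau(t,x)$ is the largest $s\in[0,t]$ such that $s=0$ or $(s,\gamma(s))\in B$.

**Lemma 7.** *We have $\gamma([\tau,t])\subset\bar\Omega$. If $x\in\Omega$, then $\gamma((\tau,t])\subset\Omega$. Problem* (1) *has at most one solution.*

*Proof.* Suppose $\gamma(t_0)\in\Gamma$ with $\tau<t_0\le t$. Then $(t_0,\gamma(t_0))\notin B$, so $U\ge0$ nearby. By Lemma 6, $\rho(\gamma)\le0$ just before $t_0$ and, if $t_0<t$, $\rho(\gamma)\ge0$ just after $t_0$.

The first fact prevents $\gamma$ from leaving $\bar\Omega$ backward in time during $(\tau,t]$. The second shows that, if $x\in\Omega$, there is no last visit to $\Gamma$ in $(\tau,t)$, and hence no visit.

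For $(t,x)\in Q$, a solution of (1) therefore satisfies a linear ODE along $\gamma$ on $(\tau,t]$. Its limit at $\tau$ is prescribed, so its value at $(t,x)$ is determined. ∎

Under (I), define the *sliding path* $\xi:[0,t]\to\bar\Omega$ ending at $(t,x)$ as follows. On $[\tau,t]$ it is $\gamma$. If $\tau>0$, then on $[0,\tau]$ it is the surface path through $(\tau,\gamma(\tau))$. By (I), this second piece lies in $B$.

**Lemma 8.** *Assume* (I). *Let $\xi_1,\xi_2$ be the sliding paths ending at $(t,x_1)$ and $(t,x_2)$, labelled so that $\tau_1\le\tau_2$. Put*
$$\delta=|x_2-x_1|,\qquad d=\xi_2-\xi_1,\qquad \lambda=\mathbf 1_{(\tau_1,\tau_2)}\,(Un)(\xi_2).$$
*Then, with $C=C(\Omega,\Lambda T)$,*
$$\sup_{[0,t]}|d|+\int_0^t|\lambda|\,ds\le C\delta.$$

*Proof.* On $[\tau_2,t]$ both paths are trajectories, so $|d|\le C\delta$.

Suppose $\tau_1<\tau_2$. For $s\in[\tau_1,\tau_2]$ put $\mu(s)=\int_s^{\tau_2}|U(\xi_2)|$. Since $\xi_2$ lies in $B$ there, $\mu(s)=-\int_s^{\tau_2}U(\xi_2)$. Integrating the second inequality in (6),
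$$\mu(s)\le\rho(\xi_1(s))-\rho(\xi_1(\tau_2))+C\Lambda\int_s^{\tau_2}|d|\le C|d(\tau_2)|+C\Lambda\int_s^{\tau_2}|d|.$$
Here we used $\rho(\xi_1(s))\le0$ and $\rho(\xi_2(\tau_2))=0$. The first inequality in (6) gives
$$|d(s)|\le|d(\tau_2)|+\mu(s)+C\Lambda\int_s^{\tau_2}|d|.$$
Gronwall's lemma bounds both $|d|$ and $\mu$ by $C\delta$.

If $\tau_1>0$, then on $[0,\tau_1]$ both paths follow the Lipschitz field $u^{\rm tan}$, and Gronwall's lemma applies again. ∎

For compact $S\subset\bar Q$, let $\mathcal C^\alpha(S)$ be the space of continuous functions with
$$\|f\|_\alpha:=\sup_t\|f(t,\cdot)\|_{C^\alpha(S_t)}<\infty,$$
where $S_t$ is the time slice. The next lemma does not need (I).

**Lemma 9.** *There is $t_*=t_*(\Omega,\Lambda)>0$ with the following property. Let $\sigma$ be a surface path on $[a,b]$ with $b-a\le t_*$, and let $\int_a^b|U(\sigma)|<\mu\le2\Lambda t_*$. Then some trajectory $\gamma:[a,b]\to\Omega$ satisfies $|\gamma-\sigma|\le4\mu$.*

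*Consequently, if $J,f\in\mathcal C^\alpha(\bar Q)$ and $XJ=f$, then along every surface path and for all $a\le b$,*
$$\Big|\big[J(\sigma)\big]_a^b-\int_a^bf(\sigma)\Big|\le C\big(\|J\|_\alpha+\|f\|_\alpha\big)\Big(\int_a^b|U(\sigma)|\Big)^\alpha. \tag{7}$$

*Proof.* Start $\gamma$ at $\sigma(a)-2\mu n$. If $\Lambda t_*$ is small, then $\rho(\gamma(a))=-2\mu$, and (6) gives
$$|\gamma-\sigma|\le3\mu e^{C\Lambda t_*}\le4\mu,\qquad \rho(\gamma)\le-2\mu+\mu+4C\Lambda t_*\mu<0.$$
The left side of (7) vanishes when $\sigma$ is replaced by $\gamma$. For $\sigma$ it is therefore at most $(2\|J\|_\alpha+T\|f\|_\alpha)(4\mu)^\alpha$. Let $\mu\downarrow\int_a^b|U(\sigma)|$. A longer interval splits into at most $1+T/t_*$ short ones. ∎

## 4. Proof of Theorem 1

We first treat general systems at the level $C^\alpha$.

**Proposition 10.** *Assume* (I). *Let the matrix $A$ and the vector $F$ belong to $\mathcal C^\alpha(\bar Q)$. Let $J^{\rm in}\in C^\alpha(\bar\Omega)$ and $K\in\mathcal C^\alpha(B)$ agree on $B\cap\{t=0\}$. Suppose that along surface paths in $B$,*
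$$\Big|\big[K(\sigma)\big]_a^b-\int_a^b(AK+F)(\sigma)\Big|\le M\Big(\int_a^b|U(\sigma)|\Big)^\alpha. \tag{8}$$
*Then the problem $XJ=AJ+F$, $J|_B=K$, $J(0)=J^{\rm in}$ has a solution $J\in C^\alpha(\bar Q)$. It satisfies*
$$\|J\|_\alpha\le CD,\qquad D:=\|J^{\rm in}\|_{C^\alpha}+\|K\|_\alpha+M+T\|F\|_\alpha, \tag{9}$$
$$|J(t,x)-J(t',x)|\le C\|J\|_\alpha(\Lambda|t-t'|)^\alpha+|t-t'|\,\|AJ+F\|_\infty. \tag{10}$$
*The constant depends only on $\Omega$, the size of the system, and upper bounds for $\Lambda T$ and $T\|A\|_\alpha$.*

*Proof.* Define $J(t,x)$ by solving the ODE along the trajectory on $[\tau,t]$, starting from the value given by $K$ or $J^{\rm in}$. The entry time is the same for all points of this segment. So $J$ satisfies the ODE along the segment, takes the data, and obeys $|J|\le CD$.

Use the notation of Lemma 8 and put $j_i=J(\xi_i)$. For $s\in[\tau_1,t]$,
$$j_i(s)=j_i(\tau_1)+\int_{\tau_1}^s\big(A(\xi_i)j_i+F(\xi_i)\big)+r_i(s).$$
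Here $r_1=0$. By (8) and Lemma 8, $|r_2|\le M(\int|\lambda|)^\alpha\le CM\delta^\alpha$.

Either $\tau_1=0$, or both paths are in $B$ at time $\tau_1$. In both cases $|j_2(\tau_1)-j_1(\tau_1)|\le CD\delta^\alpha$. Subtracting the two equations and using $|d|\le C\delta$, we obtain
$$|j_2-j_1|(s)\le CD\delta^\alpha+\|A\|_\infty\int_{\tau_1}^s|j_2-j_1|.$$
Gronwall's lemma gives (9).

For (10) we may assume $\Lambda|t-t'|$ is small. Choose $y\in\Omega$ with $|y-x|\le C\Lambda|t-t'|$ and $\operatorname{dist}(y,\Gamma)>\Lambda|t-t'|$. The trajectory through $(t,y)$ stays in $\Omega$ between $t$ and $t'$. Integrate the ODE along it, and compare with $x$ at both ends using the spatial Hölder bound. This gives (10). In particular $J$ is continuous, so it is a distributional solution. ∎

We now prove Theorem 1. Uniqueness is Lemma 7. Write the system
$$XJ_\beta=\Phi_\beta(J),\qquad|\beta|\le N, \tag{11}$$
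as $XJ=AJ+F$. By (A$_N$), $A,F\in C^\alpha(\bar Q)$.

**Necessity.** Let $Y\in C^{N,\alpha}(\bar Q)$ solve (1). Then (C1) and (C2) hold with $\tilde Y=Y$. By (3), $J=(\partial^\beta Y)_{|\beta|\le N}$ solves (11) in distributions. So (7) gives (C3) with $M\le C(\|Y\|_{C^{N,\alpha}}+\|g\|)$. This also proves one direction of the norm equivalence.

**Sufficiency, step 1: solving (11).** For $|\beta|<N$, (C1) and (3) show that along surface paths in $B$,
$$\frac d{ds}H_\beta(\sigma)=\Big(\Phi_\beta(\mathbf H)-U\sum_jn_jH_{\beta+e_j}\Big)(\sigma). \tag{12}$$
Since $\int|U|\le(\Lambda T)^{1-\alpha}(\int|U|)^\alpha$, these components satisfy (8) with constant $C\|\mathbf H\|_\infty$. The components with $|\beta|=N$ satisfy (8) by (C3). By (C2), Proposition 10 applies with $K=\mathbf H$ and $J^{\rm in}=(\partial^\beta Y_0)$. Let $J$ be the resulting solution and put $Y=J_0$. Then $Y$ solves (1).

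**Step 2: $J_\beta=\partial^\beta Y$.** Let $N\ge1$. Put $Z=(J_\beta)_{|\beta|<N}$ and $P_j=(J_{\beta+e_j})_{|\beta|<N}$, and write $Pv=\sum_jv^jP_j$. We must show that $\nabla Z=P$.

The equations for $Z$ form a closed system $XZ=A'Z+F'$, where $A'$ and $F'$ are $C^{1,\alpha}$ in $x$, uniformly in $t$. The equations for $P_j$ in (11) are its formal derivatives:
$$XP_j=A'P_j+(\partial_jA')Z+\partial_jF'-P\,\partial_ju. \tag{13}$$
In the notation of Lemma 8, consider on $[\tau_1,t]$ the Taylor remainder
$$\mathcal R=Z(\xi_2)-Z(\xi_1)-P(\xi_1)d.$$
We have $|\mathcal R(\tau_1)|\le C\delta^{1+\alpha}$. This is Taylor's formula for the derivatives of $Y_0$ if $\tau_1=0$, and for those of $\tilde Y$ otherwise.

On $[\tau_1,t]$ the path $\xi_1$ is a trajectory. By (12) and the definition of $\lambda$,
$$\frac d{ds}Z(\xi_2)=(A'Z+F')(\xi_2)-P(\xi_2)\lambda,\qquad\dot d=u(\xi_2)-u(\xi_1)-\lambda.$$
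Combine these with (13), and evaluate at $\xi_1$ wherever no argument is shown:
$$\begin{aligned}\dot{\mathcal R}={}&A'\mathcal R+\big[(A'(\xi_2)-A')Z(\xi_2)-(d\cdot\nabla A')Z\big]+\big[F'(\xi_2)-F'-d\cdot\nabla F'\big]\\&-P\big[u(\xi_2)-u-d\cdot\nabla u\big]-(P(\xi_2)-P)\lambda.\end{aligned}$$
Each square bracket is $O(\delta^{1+\alpha})$. The last term is $O(\delta^\alpha|\lambda|)$, and $\int|\lambda|\le C\delta$. Gronwall's lemma gives
$$|Z(t,x_2)-Z(t,x_1)-P(t,x_1)(x_2-x_1)|\le C\delta^{1+\alpha}.$$
Since $P$ is $C^\alpha$, the same holds with the labels exchanged. Hence $\nabla Z=P$.

**Step 3: time derivatives.** We know that $\partial^\beta Y\in C^\alpha(\bar Q)$ for $|\beta|\le N$, with the bounds (9) and (10). For $j\ge1$ and $j+|\beta|\le N$, apply $\partial_t^{j-1}\partial^\beta$ to
$$\partial_tY=g+Y\cdot\nabla u-u\cdot\nabla Y.$$
The right side then contains only derivatives of $Y$ of total order at most $N$ and time order at most $j-1$. Induction on $j$ gives $Y\in C^{N,\alpha}(\bar Q)$ and the upper estimate. ∎

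## 5. Proof of Theorem 2

Since $B$ is closed and (I) fails, there are a surface path $\sigma$ and times $0<a<b$ such that $\sigma$ is outside $B$ on $[a,b)$ and in $B$ at time $b$. Then $U(\sigma)\ge0$ on $[a,b]$.

Let $\gamma$ be the trajectory with $\gamma(b)=\sigma(b)$. After increasing $a$, we have $b-a\le t_*$ and, by Lemma 6, one of the following:

1. $U(\sigma)\equiv0$ and $\gamma=\sigma$ on $[a,b]$;
2. $\gamma([a,b))\subset\Omega$.

In either case $(a,\gamma(a))\notin B$.

Let $W\in C^{N,\alpha}([0,T]\times\mathbb R^3)$ be the classical solution of $LW=0$ obtained by pushing forward a smooth field $W(a,\cdot)$ that is nonzero at $\gamma(a)$. Then $W(b,\gamma(b))\ne0$. Choose the support of $W(a,\cdot)$ and $\epsilon\in(0,b-a)$ so small that $W$ vanishes near $B\cap\{|t-a|\le\epsilon\}$.

Let $\chi(t)$ be smooth, equal to $0$ for $t\le a$ and to $1$ for $t\ge a+\epsilon$. Put $\tilde Y=\chi W$ and $H=\tilde Y|_B$. Then $\tilde Y=0$ near $B\cap\{t\le a\}$, and $\tilde Y=W$ near $B\cap\{t\ge a\}$. This gives (C1), (C2) and the last assertion of the theorem. Condition (C3) follows by splitting paths at time $a$ and applying (7) to the jet of $W$.

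Suppose $Y$ solves (1). By uniqueness, $Y=0$ for $t\le a$. So $Y$ vanishes along every trajectory that stays in $\Omega$ during $[a,b)$. In case 2, $\gamma$ is such a trajectory. In case 1, it is a uniform limit of such trajectories by Lemma 9. Continuity gives $Y(b,\gamma(b))=0$, whereas $H(b,\gamma(b))\ne0$. ∎

## 6. The criterion in explicit cases

Write $\partial_n^kf=\nabla^kf(n,\dots,n)$. If the space derivatives of $f$ of order less than $k$ vanish on $B$, then $\partial^\beta f=n^\beta\partial_n^kf$ on $B$ for $|\beta|=k$.

We construct $\tilde Y$ one order at a time. Suppose that, on $B$, $\tilde Y=H$ and $\partial^\beta(L\tilde Y-g)=0$ for $|\beta|<k$. Put $r_k=\partial_n^k(L\tilde Y-g)|_B$. Let $V$ vanish on $\Sigma$ together with its derivatives of order at most $k$, and suppose
$$U\partial_n^{k+1}V=-r_k\quad\text{on }B. \tag{14}$$
For $|\beta|=k$ we get $\partial^\beta LV=U\partial_n\partial^\beta V=-n^\beta r_k$ on $B$. So $\tilde Y+V$ has the same properties as $\tilde Y$, with $k+1$ in place of $k$.

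### Recovering the theorem of [2]

Assume (A$_N$), (S), $H\in C^{N,\alpha}(B)$ and $\mathrm{cond}_N$. We need only $\Gamma\in C^2\cap C^{N,\alpha}$. Here $B=B^\circ=[0,T]\times\Gamma_+$, where $\Gamma_+$ is a union of components, and $|U|\ge c>0$ on $B$.

For (C1), start from any $C^{N,\alpha}$ extension of $H$. For $k<N$ we have $r_k/U\in C^{N-k-1,\alpha}(B)$. The standard lifting of normal derivatives in Hölder spaces gives $V\in C^{N,\alpha}(\bar Q)$ satisfying (14). After $N$ steps, (C1) holds.

Condition (C3) follows from $\mathbf H\in C^\alpha(B)$ and $\int_a^b|U|\ge c(b-a)$.

For (C2), put $f=\tilde Y(0)-Y_0$. All space-time derivatives of $L\tilde Y-g$ of order less than $N$ vanish on $B$. So for $j\le N$, $\partial_t^jH(0)$ is also the value computed from the equation with initial field $\tilde Y(0)$. Hence $\mathrm{cond}_N$ says that $\mathcal P_jf=0$ on $\Gamma_+$, where $\mathcal P_j$ is a linear differential operator of order $j$ with principal part $(-u(0)\cdot\nabla)^j$. If the derivatives of $f$ of order less than $j$ vanish on $\Gamma_+$, then $\mathcal P_jf=(-U)^j\partial_n^jf$ there. Induction on $j$ gives (C2).

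Thus Theorem 1 gives the first assertion of [2], and Theorem 3 gives the second.

### Proof of Corollary 4

By compactness there is $c>0$ such that $X_\Gamma U\ge c$ on $B\cap\{|U|\le c\}$. Follow a surface path backward from a time $b$ at which $U<0$. Whenever $0<-U\le c$, the quantity $-U$ increases at rate at least $c$ as time decreases. Therefore
$$-U(s,\sigma(s))\ge c\min(1,b-s)\qquad(s\le b).$$
By continuity this holds whenever $(b,\sigma(b))\in B$. It proves (I), and it gives, for paths in $B$,
$$\int_a^b|U(\sigma)|\,ds\ge\frac{c\,(b-a)^2}{2\max(1,T)}. \tag{15}$$

(a) The left side of (C3) is $O((b-a)^{2\alpha})$. Apply (15) and Theorem 1.

(b) Near $\mathcal G$, the function $U$ is a coordinate on each time slice, and $B=\{U\le0\}$. So a smooth function on $B$ that vanishes on $\mathcal G$ is a smooth multiple of $U$.

Suppose a smooth $\tilde Y$ has been constructed up to order $k$. Then $H_\beta=\partial^\beta\tilde Y|_B$ is smooth for $|\beta|\le k$. Since $X=X_\Gamma$ on $\mathcal G$, (3) gives
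$$X_\Gamma H_\beta-\Phi_\beta(\mathbf H)=n^\beta r_k\quad\text{on }\mathcal G,\qquad|\beta|=k.$$
Thus $(\mathrm G_k)$ says that $r_k=0$ on $\mathcal G$. In that case let $q$ be a smooth extension of $-r_k/U$. Then $V=\rho^{k+1}q/(k+1)!$, with $\rho$ chosen smooth, satisfies (14). Hence $(\mathrm G_0),\dots,(\mathrm G_{N-1})$ imply (C1). Conversely, (C1) implies these conditions successively, by evaluating (3) on $\mathcal G$.

It remains to interpret (C3). For $|\beta|=N$ the function $D_\beta=X_\Gamma H_\beta-\Phi_\beta(\mathbf H)$ is smooth on $B$, and (C3) reads
$$\Big|\int_a^bD_\beta(\sigma)\Big|\le M\Big(\int_a^b|U(\sigma)|\Big)^\alpha.$$
For $\alpha\le1/2$ this follows from (15). If $(\mathrm G_N)$ holds, then $|D_\beta|\le C|U|$, so it holds for every $\alpha$.

If $(\mathrm G_N)$ fails, it fails at a point of $\mathcal G$ at some time $b>0$, since such points are dense in $\mathcal G$. Take the surface path ending there and let $a\uparrow b$. For some $\beta$ the left side is comparable to $b-a$, while $\int_a^b|U|=O((b-a)^2)$. So (C3) fails for $\alpha>1/2$. ∎

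## 7. Proof of Theorem 3

For a $C^1$ function $\phi$ define
$$S_t(\phi)=\int_\Omega Y(t)\cdot\nabla\phi(t)-\int_\Gamma Y^n(t)\,\phi(t),$$
$$E_{t_0}^{t_1}(\phi)=\Big[\int_\Gamma Y^n\phi\Big]_{t_0}^{t_1}-\int_{t_0}^{t_1}\!\!\int_\Gamma\big(Y^nX_\Gamma\phi-UY^{\rm tan}\cdot\nabla_\Gamma\phi+g^n\phi\big).$$
Then $S_t\equiv0$ if and only if $\operatorname{div}Y(t)=0$. The weak form of (2) is $E_0^T(\phi)=0$ for $\phi\in C^1_c(B^\circ\cap\{0<t<T\})$.

For smooth $\phi$, the equation gives, along trajectories,
$$X(Y\cdot\nabla\phi)=g\cdot\nabla\phi+Y\cdot\nabla X\phi. \tag{16}$$
This also holds, with $X\phi=0$, when $\phi\in C^1$ is a smooth function transported by the flow. In that case the variational equation gives $X\partial_j\phi=-\partial_ju\cdot\nabla\phi$ along trajectories.

Apply the divergence theorem on $(t_0,t_1)\times\Omega$ to $(Y\cdot\nabla\phi)(1,u)$. This field and its distributional divergence (16) are continuous up to the boundary. Use $\operatorname{div}g=0$ and the boundary identity
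$$U\,Y\cdot\nabla\phi=UY^{\rm tan}\cdot\nabla_\Gamma\phi+Y^n(X\phi-X_\Gamma\phi).$$
For both kinds of $\phi$, the result is
$$S_{t_1}(\phi)-S_{t_0}(\phi)+E_{t_0}^{t_1}(\phi)=\int_{t_0}^{t_1}S_t(X\phi)\,dt. \tag{17}$$

**Necessity and fluxes.** Suppose $\operatorname{div}Y=0$. Then (17) gives $E_{t_0}^{t_1}(\phi)=0$ for smooth $\phi$, and by density for all $\phi\in C^1(\Sigma)$. This proves (2). Now take $\phi=1$ on one component of $\Gamma$ and $\phi=0$ on the others. It follows that the flux of $Y$ through that component is constant in time, hence zero. So it remains only to show that (2) implies $\operatorname{div}Y=0$.

**Sufficiency.** First, $B^\circ$ is backward invariant under the surface flow. Indeed, if a surface path reaches $B^\circ$, then all nearby surface paths reach $B$, and (I) applies to them.

Fix $t_1>0$ and $x_1\in\Omega$. Let $\gamma$ be the trajectory through $(t_1,x_1)$, with entry time $\tau$.

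*Claim.* There is $t_0<t_1$ such that $\gamma|_{[t_0,t_1]}$ meets $\Sigma$ only in $B^\circ$, and either $t_0=0$ or $\gamma(t_0)\notin\bar\Omega$.

By Lemma 7, $\gamma((\tau,t_1])\subset\Omega$. If $\gamma(\tau)\in\Omega$, then $\tau=0$ and we take $t_0=0$.

Otherwise let $\sigma$ be the surface path through $(\tau,\gamma(\tau))$. Since $\gamma$ enters $\Omega$ at time $\tau$, Lemma 6 shows that $U(\sigma)<0$ at some time after $\tau$. Thus $\sigma|_{[0,\tau]}$ lies in $B^\circ$. Let $t'\in[0,\tau]$ be minimal such that $U(\sigma)=0$ on $(t',\tau)$. Then $\gamma=\sigma$ on $[t',\tau]$. If $t'=0$, take $t_0=0$. If $t'>0$, then $\int_{t'}^sU(\sigma)>0$ for all $s<t'$. By Lemma 6, $\gamma$ lies outside $\bar\Omega$ on some interval $[t_0,t')$. This proves the claim.

Since $\Sigma\setminus B^\circ$ is compact, the claim holds with the same $t_0$ for all trajectories ending in a small ball around $x_1$. Let $\phi_1$ be smooth and supported in that ball, and let $\phi$ solve $X\phi=0$, $\phi(t_1)=\phi_1$.

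Then $S_{t_0}(\phi)=0$, because either $t_0=0$ or $\phi(t_0)$ vanishes near $\bar\Omega$. Also $E_{t_0}^{t_1}(\phi)=0$: test (2) with $\phi$ times cutoffs approximating $\mathbf 1_{(t_0,t_1)}$, and use the continuity of $H$. Now (17) gives $\int_\Omega Y(t_1)\cdot\nabla\phi_1=0$. So $\operatorname{div}Y(t_1)=0$ near the arbitrary point $x_1$. ∎

## 8. Proof of Theorem 5

Let $\mathbb P$ be the Leray projector. Let $\Pi$ be the $L^2$ projection onto the divergence-free, curl-free fields tangent to $\Gamma$; these are smooth and form a finite-dimensional space. We use the following classical facts, for $0<\nu<1$ (see [2, §2 and Appendix B], together with Schauder theory for the Neumann problem).

* $\mathbb P$ is bounded on $C^\nu(\bar\Omega)$.
* There is a unique divergence-free field $z$ with prescribed $\operatorname{curl}z$ (any $C^\nu$ curl), prescribed mean-zero $z^n$, and prescribed $\Pi z$. It satisfies
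$$\|z\|_{C^{1,\nu}}\le C_\nu\big(\|\operatorname{curl}z\|_{C^\nu}+\|z^n\|_{C^{1,\nu}(\Gamma)}+\|\Pi z\|_{L^2}\big). \tag{18}$$

Let $\theta(t)$ be the mean-zero harmonic function with $\partial_n\theta=U(t)$.

### Existence

Let $\mathcal K$ be the set of $v\in C([0,T];C^1(\bar\Omega))$ such that
$$\operatorname{div}v=0,\qquad v^n=U,\qquad\sup_t\|v(t)-u_0\|_{C^1}\le\epsilon,\qquad\sup_t\|v(t)\|_{C^{1,\alpha}}\le R.$$
This set is closed and convex. For large $R$ and small $T$ it contains $u_0+\nabla(\theta(t)-\theta(0))$.

By compactness, we can fix $c,\epsilon,T_0\in(0,1)$ such that, for $T\le T_0$ and $v\in\mathcal K$,
$$\partial_tU+v\cdot\nabla_\Gamma U\ge c\quad\text{on }B\cap\{|U|\le c,\ t\le T\}.$$
As in the proof of Corollary 4, every $v\in\mathcal K$ satisfies (I) and (15). Require also $TR\le1$. Below, $C_0$ denotes constants independent of $v$, $R$ and $T$.

Following Kazhikhov [12], we determine the normal vorticity from (2). Given $v\in\mathcal K$, integrate along its surface paths to solve, on all of $\Sigma$,
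$$\partial_tw+v^{\rm tan}\cdot\nabla_\Gamma w+w\operatorname{div}_\Gamma v^{\rm tan}=\operatorname{div}_\Gamma(Uh),\qquad w(0)=(\operatorname{curl}u_0)^n. \tag{19}$$
Gronwall's lemma and $TR\le1$ give $\|w\|_\alpha\le C_0$. Put $H=h+wn$. By Liouville's formula on $\Gamma$, $H$ satisfies (2) weakly, with velocity $v$ and $g=0$.

Since $\|v(t)\|_{C^1}\le C_0$, (19) gives $|\frac d{ds}H(\sigma)|\le C_0$ along surface paths. For paths in $B$, (15) and $\alpha\le1/2$ then give
$$\Big|\big[H(\sigma)\big]_a^b-\int_a^b(H\cdot\nabla v)(\sigma)\Big|\le C_0(b-a)\le C_0\Big(\int_a^b|U(\sigma)|\Big)^\alpha.$$
Proposition 10 yields a solution $\omega$ of (1) with velocity $v$, data $\operatorname{curl}u_0$ and $H$, and $g=0$. It satisfies $\|\omega\|_{C^\alpha(\bar Q)}\le C_0$. By Theorem 3, each $\omega(t)$ is a curl.

Define $\Psi v$ to be the divergence-free field with
$$\operatorname{curl}\Psi v=\omega,\qquad(\Psi v)^n=U,\qquad\Pi\Psi v(t)=\Pi u_0-\int_0^t\Pi(v\cdot\nabla v)\,ds.$$
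Then $\Psi v(0)=u_0$. By interpolation, $\|\omega(t)-\omega(s)\|_{C^{\alpha/2}}\le C_0|t-s|^{\alpha/2}$. So (18) gives
$$\|\Psi v(t)\|_{C^{1,\alpha}}\le C_0,\qquad\|\Psi v(t)-\Psi v(s)\|_{C^1}\le C_0|t-s|^{\alpha/2}.$$
Choose $R\ge C_0$ and then $T$ small. By Arzelà–Ascoli, $\Psi$ maps $\mathcal K$ into a compact subset of $\mathcal K$.

The map $\Psi$ is continuous. If $v_j\to v$ in $\mathcal K$, then $w_j\to w$ uniformly, by continuous dependence for ODEs. The $\omega_j$ are bounded in $C^\alpha(\bar Q)$, and each uniform limit point solves the limiting problem (1). By uniqueness, $\omega_j\to\omega$ in $C^{\alpha/2}(\bar Q)$. Then (18) gives $\Psi v_j\to\Psi v$.

Schauder's theorem gives a fixed point $u$. The vorticity equation says that
$$z=u(t)-u_0+\int_0^tu\cdot\nabla u\,ds$$
is curl free. So $\mathbb Pz=\Pi z$, which vanishes by construction. Since $\mathbb Pu=u-\nabla\theta$, we obtain
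$$\partial_tu=\nabla\partial_t\theta-\mathbb P(u\cdot\nabla u)\in C([0,T];C^{\alpha/2}(\bar\Omega)).$$
Thus $u\in C^1(\bar Q)$ solves (5).

### Uniqueness

Let $u'\in C^1(\bar Q)$ be another solution. Put $z=u-u'$, let $\pi$ be the mean-zero difference of the pressures, and set
$$\mathcal E(t)=\int_0^t\|z(s)\|_\infty\,ds.$$
We use $X$ and the sliding paths of $u$, which satisfies (I). We have
$$Xz+\nabla\pi=-z\cdot\nabla u',\qquad z^n=0\ \text{ on }\Sigma,\qquad(\operatorname{curl}z)^{\rm tan}=0\ \text{ on }B.$$
For a tangent vector $e$ at a point of $B$, the boundary conditions give $e\cdot\partial_nz=n\cdot\partial_ez=-z\cdot\partial_en$. Hence
$$|(\partial_nz)^{\rm tan}|\le C|z|\quad\text{on }B. \tag{20}$$

*Step 1: $z(t)$ is within $C\mathcal E(t)$ of a gradient.* Fix $t$. Put $\varphi(x)=\int_0^t\pi(\xi)\,ds$, where $\xi$ is the sliding path ending at $(t,x)$. By Lemma 8, $\varphi$ is Lipschitz. In the notation of that lemma, set $r=z(\xi_1)\cdot d$, so that $r(0)=0$.

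On $(\tau_1,t)$,
$$\dot r=(Xz)(\xi_1)\cdot d+z(\xi_1)\cdot\big(u(\xi_2)-u(\xi_1)\big)-z(\xi_1)\cdot\lambda.$$
The last term is $O(\delta|\lambda|)$, because $z(\xi_2)\cdot\lambda=0$. On $(0,\tau_1)$,
$$\dot r=(Xz-U\partial_nz)(\xi_1)\cdot d+z(\xi_1)\cdot\big(u^{\rm tan}(\xi_2)-u^{\rm tan}(\xi_1)\big).$$
Here both paths lie in $B$, so (20) applies and $|n(\xi_1)\cdot d|\le C\delta^2$. On both intervals, therefore,
$$|\dot r+\nabla\pi(\xi_1)\cdot d|\le C\delta\|z(s)\|_\infty+C\delta^2+C\delta|\lambda|.$$
Integrate in time. Lemma 8 and the uniform continuity of $\nabla\pi$ give
$$|z(t,x_1)\cdot(x_2-x_1)+\varphi(x_2)-\varphi(x_1)|\le C\delta\,\mathcal E(t)+o(\delta).$$
Exchanging the labels changes the left side by $O(\delta^2)$. By Rademacher's theorem, $f:=z(t)+\nabla\varphi$ satisfies $\|f\|_{L^\infty}\le C\mathcal E(t)$. Also $z(t)=\mathbb Pf$.

*Step 2: a logarithmic estimate,* in the spirit of Yudovich [14]. Fix $x_0\in\bar\Omega$ and $0<\ell\le1/2$. Write $\Omega_\varrho=\Omega\cap\{|x-x_0|<\varrho\}$. Decompose $f=\sum_jf_j$, where $f_0$ is the restriction of $f$ to $\Omega_{2\ell}$ and, for $j\ge1$, $f_j$ is its restriction to $\Omega_{2^{j+1}\ell}\setminus\Omega_{2^j\ell}$. There are at most $C\log(1/\ell)$ nonzero terms, and
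$$\|\mathbb Pf_j\|_{L^2}\le C(2^j\ell)^{3/2}\|f\|_\infty.$$
For $j\ge1$ and $\varrho=2^j\ell$, we have $\mathbb Pf_j=\nabla\psi$ in $\Omega_\varrho$, where $\psi$ is harmonic with zero Neumann data on the adjacent part of $\Gamma$. The standard local estimate
$$\sup_{\Omega_{\varrho/2}}|\nabla\psi|\le C\varrho^{-3/2}\|\nabla\psi\|_{L^2(\Omega_\varrho)}$$
gives $|\mathbb Pf_j|\le C\|f\|_\infty$ on $\Omega_\ell$. For $j=0$, Cauchy–Schwarz gives the same bound for the average of $|\mathbb Pf_0|$ over $\Omega_\ell$.

Since $z$ is Lipschitz, $z(t,x_0)$ differs from its average over $\Omega_\ell$ by at most $C\ell$. Hence
$$\mathcal E'(t)=\|z(t)\|_\infty\le C\ell+C\mathcal E(t)\log(1/\ell).$$
Take $\ell=\mathcal E(t)$ whenever $0<\mathcal E(t)\le1/2$. Since $\mathcal E(0)=0$, Osgood's lemma gives $\mathcal E\equiv0$.

### Optimality of the exponent

In the unit ball take
$$u_0=e_1,\qquad U=x_1,\qquad h=e^{-1/t}\,e_1\times x.$$
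These data are smooth and satisfy the hypotheses. At $t=0$ they agree to infinite order with the data of the steady flow $e_1$, so no initial compatibility condition is violated. Since $\operatorname{div}_\Gamma(Uh)=0$, (19) gives $w=0$. The solution therefore has $\omega=\operatorname{curl}u=h$ on $B$.

Suppose $u\in L^\infty(0,T';C^{1,\alpha'})$ with $1/2<\alpha'<1$. Apply (7), with exponent $\alpha'$, to $J=\omega$ and $f=\omega\cdot\nabla u$. Use a surface path ending at $(b,x)$, where $x_1=0$ and $0<b<T'$. This path lies in $B$, and $\int_a^b|U|=O((b-a)^2)$. Divide by $b-a$ and let $a\uparrow b$. We obtain
$$\partial_th+u^{\rm tan}\cdot\nabla_\Gamma h=h\cdot\nabla u\quad\text{at }(b,x).$$
The first term has modulus $b^{-2}e^{-1/b}$, while the other two are $O(e^{-1/b})$. This is impossible for small $b$. ∎
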